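\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\nh}{\nabla_{\!\H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title[Darboux and Alexandrov type theorems]{Darboux and Alexandrov type theorems for the Levi curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the Levi umbilical hypersurfaces of $\C^{n+1}$, $n\ge2$, with no assumption on their Levi curvature $H$. We then assume that $H$ is constant and drop umbilicality. Using a new integral formula, we prove that a compact hypersurface of $\C^{n+1}$, $n\ge1$, with constant Levi curvature is a sphere if its support function $p$ satisfies $\max p\le 2\min p$. In $\C^2$ it suffices that $p\ge 1/(2H)$. We also prove that, in every dimension, balls are the only smooth bounded Reinhardt domains with constant Levi curvature.
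\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a real hypersurface of $\C^{n+1}$ with unit normal $\nu$. Its Levi form is the hermitian part of the second fundamental form on the complex tangent space, and its Levi curvature $H$ is the mean of the eigenvalues of this form. When all the eigenvalues agree, $M$ is called Levi umbilical. Monti and Morbidelli proved in \cite[Theorem 5.1]{MM} that, for $n\ge2$, a connected Levi umbilical hypersurface with constant $H\neq0$ lies in a sphere or in the boundary of a spherical tube. Cho and Kimura \cite{CK} studied the same two hypotheses in complex space forms. In this paper we remove each hypothesis in turn.

First we drop the constancy of $H$. It was observed in \cite{MM} that the regular zero sets
\begin{equation}\label{zero}
 \tfrac12|z|^2+\Phi(z)=0,\qquad \Phi\ \text{pluriharmonic},
\end{equation}
are Levi umbilical. We show that for $n\ge2$ every Levi umbilical hypersurface has this form near the points where $H\ne0$. The set where $H=0$ is a union of complex hypersurfaces, and it can be a non empty proper subset of a connected $M$ (Example \ref{pole}). If $M$ is compact, this set is empty and a single function $\Phi$, defined in the whole enclosed domain, describes $M$. This is Theorem \ref{umb}.

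Dropping umbilicality is harder. It leads to the Alexandrov problem for the Levi curvature: \emph{is a compact hypersurface with constant Levi curvature a sphere?} The question is raised in \cite{MM} for $\C^2$, where umbilicality is automatic. Reflections in real hyperplanes do not preserve the Levi curvature, and the Minkowski formula involves the full mean curvature, so neither classical proof applies.

To our knowledge, the known positive answers are of two kinds. Some assume a pointwise condition on the second fundamental form. Klingenberg \cite{K} assumes that the holomorphic tangent bundle is parallel (see also \cite[Theorem 5.2]{MM}). Martino and Montanari assume that $J\nu$ is a principal direction \cite{MaM2}, or that $M$ is starshaped with mean curvature at most $H$ \cite{MaM1}. The others assume symmetry. Hounie and Lanconelli treat the Reinhardt domains of $\C^2$ \cite{HL1} and, in higher dimension, a class of Reinhardt domains with additional spherical symmetry \cite{HL2}. Martino and Tralli \cite{MT1} treat the starshaped circular domains of $\C^2$, by means of a conditional Jellett type theorem.

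Our main result assumes neither symmetry nor any further condition on the curvatures. Let $p=\ip z\nu$ be the support function of a compact hypersurface with constant Levi curvature. We prove that $M$ is a sphere if
\[
 \max_M p\le 2\min_M p\quad(n\ge1),\qquad\text{or}\qquad
 \min_M p\ge\frac1{2H}\quad(n=1).
\]
Sharper conditions are given in Theorem \ref{main}. In particular, a convex domain of $\C^2$ with constant Levi curvature $H$ is a ball as soon as it contains a ball of radius $1/(2H)$. This number is the radius of the spherical tube with Levi curvature $H$.

The proof rests on a one parameter family of integral identities (Theorem \ref{family}). For $n=1$ and $H=1$, one of them reads
\begin{equation}\label{sample}
 \int_M \big(|b|^2+(2p-1)|A|^2\big)+4\int_M(1-p)=0,
\end{equation}
where $b$ and $A$ are components of the second fundamental form which vanish on spheres. The last integral is non negative by an inequality of Martino and Montanari \cite{MaM1}.

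Finally, in Theorem \ref{sym} we solve the Alexandrov problem for all Reinhardt domains and for all convex circular domains, in every dimension. We do not solve it in general. It remains open even for convex domains of $\C^2$ with inradius less than $1/(2H)$, and we do not claim that the constants in Theorem \ref{main} are optimal.

\medskip\noindent\textbf{Notation.} We write $\ip\cdot\cdot$ for the Euclidean product of $\C^{n+1}=\R^{2n+2}$ and $J$ for the complex structure. Hypersurfaces are smooth, embedded and oriented. A compact connected hypersurface $M$ bounds a domain $\Omega$ and is oriented by the outer normal. On $M$, the symbols $\nabla$ and $\dv$ refer to the Levi-Civita connection, and integrals refer to the surface measure. For a symmetric operator, $|A|^2=\tr A^2$. We let $F_h=\partial F/\partial z_h$ and sum over repeated indices $h,k$.

\section{Levi form and examples}

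Let $T=J\nu$, let $\H=T^\perp\subset TM$ be the horizontal bundle, and let $\Pi:TM\to\H$ be the orthogonal projection. The shape operator $LV=D_V\nu$ decomposes as
\[
 LT=cT+b,\quad b\in\H,\qquad \Pi L|_\H=S+A,
\]
where $S$ and $A$ are symmetric, $SJ=JS$ and $AJ=-JA$. Then $\tr A=\tr SA=0$. The operator $S$ represents the Levi form. We set
\[
 H=\frac{\tr S}{2n},\qquad E=S-H\,I,\qquad B=Jb.
\]
Thus $M$ is Levi umbilical if and only if $E=0$, and
\begin{equation}\label{norms}
 \tr L=2nH+c,\qquad |L|^2=2nH^2+|E|^2+|A|^2+2|b|^2+c^2 .
\end{equation}

If $F$ is a defining function with $\nu=\nabla F/|\nabla F|$, then for $X\in\H$
\begin{equation}\label{hess}
 \ip{SX}X=\frac{D^2F(X,X)+D^2F(JX,JX)}{2|\nabla F|}.
\end{equation}
Taking the trace gives (see \cite[Section 2]{MM})
\begin{equation}\label{HF}
 nH|\partial F|^3=|\partial F|^2F_{k\bar k}-F_hF_{\bar k}F_{k\bar h},
 \qquad |\partial F|=\tfrac12|\nabla F|.
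\end{equation}
For $F=\frac12|z|^2+\Phi$ as in \eqref{zero}, formula \eqref{hess} yields $S=|\nabla F|^{-1}I$.

\begin{example}\label{pole}
Near the origin, the equation $2\re z_{n+1}=|z_{n+1}|^2|z|^2$ defines a smooth hypersurface containing a piece of the complex hyperplane $z_{n+1}=0$. Off this hyperplane it has the form \eqref{zero}, with $\Phi=-\re(1/z_{n+1})$. By continuity it is Levi umbilical everywhere. Since $|\nabla F|\to\infty$ as $z_{n+1}\to0$, its Levi curvature vanishes exactly on the hyperplane.
\end{example}

\begin{example}[Tilted tubes]\label{tube}
Let $e_1,e_2\in\C^2$ be orthonormal, with $\ip{Je_1}{e_2}=\cos\theta$ and $0<\theta\le\pi/2$. Let $M$ be the set of points at distance $\varrho$ from their real span. The only non zero principal curvature is $1/\varrho$, and its unit direction $\tau$ satisfies $\ip T\tau=\pm\cos\theta$. Hence $c=\cos^2\theta/\varrho$ and
\[
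 H=\frac{\sin^2\theta}{2\varrho}.
\]
For $\theta=\pi/2$ this is the spherical tube. So the inradius of an unbounded convex domain with constant Levi curvature $H$ can be any number in $(0,1/(2H)]$.
\end{example}

\section{Codazzi equations in divergence form}

Let $f=\frac12|z|^2$, and decompose the position vector along $M$ as
\[
 z=p\,\nu+q\,T+\xi,\qquad \xi\in\H .
\]
We write $\nh=\Pi\nabla$, so that $\nh f=\xi$, and $\tr_\H$ for the trace over $\H$. We use the standard formulas
\begin{equation}\label{std}
 \nabla^2f=I-pL,\qquad \nabla p=L\nabla f,\qquad
 \nabla^2p=\nabla_{\nabla f}L+L-pL^2 .
\end{equation}
The last one follows from the Codazzi equation, that is, from the total symmetry of $\nabla L$.

\begin{proposition}
On any hypersurface, for tangent vectors $V$ and functions $\varphi$,
\begin{gather}
 \nabla_VT=J\Pi LV,\qquad \dv T=0,\qquad \nabla_TT=B, \label{dT}\\
 \dv\nh\varphi=\tr_\H\nabla^2\varphi-B\varphi, \label{sub}\\
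 \dv\xi=2n(1-Hp)-\ip B\xi, \label{dxi}\\
 Tq=1-cp+\ip B\xi,\qquad \ip{\nabla q}{b}=\ip B{(S-A)\xi}-p|b|^2. \label{dq}
\end{gather}
\end{proposition}

\begin{proof}
We have $D_VT=JLV=J\Pi LV-\ip{LV}T\nu$. This gives \eqref{dT}, because $J\Pi$ is skew and $L$ is symmetric. Next,
\[
 \dv\nh\varphi=\Delta\varphi-TT\varphi,\qquad TT\varphi=\nabla^2\varphi(T,T)+B\varphi,
\]
which is \eqref{sub}. The choice $\varphi=f$ gives \eqref{dxi}. Finally, differentiating $q=\ip zT$ we get
\[
 Vq=\ip VT+\ip\xi{J\Pi LV}-p\ip{LV}T .
\]
The choices $V=T$ and $V=b$ give \eqref{dq}.
\end{proof}

The following identities are contractions of the Gauss and Codazzi equations. Related computations can be found in \cite{MM,MT1,MT2}.

\begin{theorem}\label{cod}
If $H\equiv1$, then
\begin{subequations}
\begin{align}
 \dv b&=0, \label{db}\\
 \dv B&=2n(c-1)-|b|^2-|E|^2+|A|^2, \label{dB}\\
 \dv\nh p&=2n(1-p)-p\big(|E|^2+|A|^2+|b|^2\big)-3Bp. \label{dp}
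\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
By the Codazzi equation and \eqref{dT},
\[
 \dv(LT)=T(\tr L)+\tr(LJ\Pi L)=Tc.
\]
Since $\dv(LT)=\dv b+Tc$, we obtain \eqref{db}.

For \eqref{dB} we use the Ricci identity
\[
 \dv(\nabla_TT)=T(\dv T)+\mathrm{Ric}(T,T)+\tr\big((\nabla T)^2\big).
\]
The Gauss equation gives $\mathrm{Ric}(T,T)=c\tr L-|LT|^2=2nc-|b|^2$. Moreover,
\[
 \tr\big((\nabla T)^2\big)=\tr_\H(JS+JA)^2=|A|^2-|S|^2,\qquad |S|^2=2n+|E|^2 .
\]
This proves \eqref{dB}.

To prove \eqref{dp}, differentiate the relation $\tr L-\ip{LT}T=2n$ along a tangent vector $V$. We find
\[
 \tr_\H\nabla_VL=2\ip{LT}{\nabla_VT}=2\ip b{J\Pi LV}=-2\ip B{LV}.
\]
For $V=\nabla f$ the right hand side equals $-2Bp$. Also $\tr_\H L^2=2n+|E|^2+|A|^2+|b|^2$. Now \eqref{dp} follows from \eqref{std} and \eqref{sub}.
\end{proof}

Let $\psi=f-p$ be the function used in Jellett's argument \cite{J}. If $H\equiv1$, subtracting \eqref{dp} from \eqref{dxi} gives
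\begin{equation}\label{dpsi}
 \dv\nh\psi=p\big(|E|^2+|A|^2+|b|^2\big)+2\ip B\xi-3B\psi .
\end{equation}

In the umbilical case it is convenient to use the $1$-forms $\eta=\ip T\cdot$ and $\alpha=\ip{Jz}\cdot$ on $M$. The second assertion below is known; see Lee \cite[Lemma 3.2]{L} and Son \cite[Section 2.2]{So}. The first one also holds at the zeros of $H$, and we need it there.

\begin{proposition}\label{forms}
If $M$ is Levi umbilical and $n\ge2$, then $\nh H=-HB$. Moreover, $d(\eta/H)=d\alpha$ on the set where $H\ne0$.
\end{proposition}

\begin{proof}
Let $\beta=\ip B\cdot$. We have $d\alpha(U,V)=2\ip{JU}V$, and in particular $d\alpha(T,\cdot)=0$. By \eqref{dT}, $d\eta(U,V)=2\ip{JSU}V$ for $U,V\in\H$, and $d\eta(T,\cdot)=\beta$. Since $S=HI$, this means
\[
 d\eta=H\,d\alpha+\eta\wedge\beta .
\]
Differentiating, we get $(dH+H\beta)\wedge d\alpha=\eta\wedge d\beta$. The right hand side vanishes on $\H$, where $d\alpha$ is non degenerate of rank $2n\ge4$. Hence $dH+H\beta=0$ on $\H$. Where $H\neq0$, it follows that
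\[
 d(\eta/H)=d\alpha+H^{-2}\eta\wedge(dH+H\beta)=d\alpha .\qedhere
\]
\end{proof}

\section{Integral formulas}

In this section $M=\partial\Omega$ is compact and connected, with $H>0$. We define
\[
 \D=\int_M\Big(\frac1H-p\Big)=\int_M\frac1H-(2n+2)|\Omega| .
\]
The inequality $\D\ge0$ is due to Martino and Montanari \cite[Theorem 1.2]{MaM1}, who adapted Reilly's method \cite{R}; see also Wang \cite{W}. We repeat their argument, keeping the remainder.

\begin{proposition}\label{reilly}
Let $u\in C^\infty(\bar\Omega)$ solve $\Delta u=2n+2$ in $\Omega$, $u=0$ on $M$. Let $U$ be the matrix $(2u_{h\bar k})$ and let $w=|\nabla u|$. Then
\[
 \D=\int_M\frac{(1-Hw)^2}{H}+\frac2n\int_\Omega|U-I|^2 .
\]
\end{proposition}

\begin{proof}
By Hopf's lemma, $u$ is a defining function for $M$. Let $W^h=u_{\bar h}u_{k\bar k}-u_{\bar k}u_{k\bar h}$. Since $\tr U=n+1$,
\[
 4\,\partial_hW^h=(\tr U)^2-|U|^2=n(n+1)-|U-I|^2 .
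\]
By the divergence theorem and \eqref{HF},
\[
 \int_\Omega\partial_hW^h=\int_M\frac{W^hu_h}{w}=\frac n8\int_MHw^2 .
\]
As $\int_Mw=(2n+2)|\Omega|$, we obtain $\int_M(w-Hw^2)=\frac2n\int_\Omega|U-I|^2$. The claim follows from $H^{-1}-w=H^{-1}(1-Hw)^2+w-Hw^2$.
\end{proof}

The next formula is our main tool. It contains neither the curvature $c$ nor the tangential part of the position vector.

\begin{theorem}\label{family}
If $H\equiv1$, then for every $\gamma\in\R$
\begin{equation}\label{fam}
\begin{split}
 \int_M\Big\{\big(1+(2-\gamma)p\big)|b|^2&+\big(1+(1-\gamma)p\big)|E|^2
  +\Big(\frac{2+\gamma}2\,p-1\Big)|A|^2\Big\}\\
 &+n\big((3n+2)\gamma-4n-2\big)\D=0 .
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Integrating the divergences of $\nabla f$ and of $(\tr L)\nabla f-L\nabla f$ gives the classical Minkowski formulas
\[
 \int_Mp\tr L=(2n+1)|M|,\qquad
 \int_Mp\big((\tr L)^2-|L|^2\big)=2n\int_M\tr L .
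\]
Since $\D=\int_M(1-p)$, the first one reads
\begin{equation}\label{m1}
 \int_Mp(c-1)=(2n+1)\D .
\end{equation}

We first eliminate the term $Bp$ from \eqref{dp}. By \eqref{dB},
\[
 \dv(\nh p+3pB)=2n(1-p)+6np(c-1)-p\big(4|b|^2+4|E|^2-2|A|^2\big).
\]
Integrating and using \eqref{m1}, we get
\begin{equation}\label{I}
 \int_Mp\Big(|b|^2+|E|^2-\frac12|A|^2\Big)=n(3n+2)\D .
\end{equation}

Next, by \eqref{norms},
\[
 (\tr L)^2-|L|^2=2n(2n+1)+4n(c-1)-|E|^2-|A|^2-2|b|^2 .
\]
With \eqref{m1}, the second Minkowski formula becomes
\[
 2n(2n+1)\D-\int_Mp\big(|E|^2+|A|^2+2|b|^2\big)=2n\int_M(c-1).
\]
By \eqref{dB}, the right hand side equals $\int_M(|b|^2+|E|^2-|A|^2)$. Therefore
\begin{equation}\label{II}
 \int_M\big\{(1+2p)|b|^2+(1+p)|E|^2+(p-1)|A|^2\big\}=n(4n+2)\D .
\end{equation}
Subtracting $\gamma$ times \eqref{I} from \eqref{II} gives \eqref{fam}.
\end{proof}

For $n=1$ we have $E=0$, and the choice $\gamma=2$ gives \eqref{sample}.

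\section{Classification results}

We can now state and prove our results.

\begin{theorem}\label{umb}
Let $M\subset\C^{n+1}$, $n\ge2$, be a Levi umbilical hypersurface.
\begin{itemize}
\item[i)] Every point where $H=0$ lies on a complex hypersurface contained in $M\cap\{H=0\}$.
\item[ii)] Near every point where $H\neq0$ there is a function $\Phi$, pluriharmonic on one side of $M$ and smooth up to $M$, such that $F=\frac12|z|^2+\Phi$ satisfies $F=0$ and $\nabla F=\nu/H$ on $M$.
\item[iii)] If $M=\partial\Omega$ is compact and connected, then $H>0$, and there is a pluriharmonic $\Phi\in C^\infty(\bar\Omega)$ such that $\frac12|z|^2+\Phi$ is a defining function for $\Omega$.
\end{itemize}
Conversely, every hypersurface with a defining function as in ii) or iii) is Levi umbilical.
\end{theorem}

\begin{theorem}\label{main}
Let $M\subset\C^{n+1}$, $n\ge1$, be a compact connected hypersurface with constant Levi curvature $H$. Let $r=\min_Mp$ and $R=\max_Mp$, and assume that $r>0$. Then $M$ is a sphere in each of the following cases:
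\begin{itemize}
\item[i)] $R\le2r$;
\item[ii)] $HR\le3$ and $2/r\le3H+1/R$;
\item[iii)] $n=1$ and $2/r\le4H+1/R$;
\item[iv)] $n=1$ and $5\,|\ip z{J\nu}|\le3r$ on $M$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{sym}
Let $M=\partial\Omega\subset\C^{n+1}$, $n\ge1$, be a compact connected hypersurface with constant Levi curvature. Assume that $\Omega$ is a Reinhardt domain, or that $\Omega$ is convex and circular, i.e.\ invariant under the maps $z\mapsto e^{i\theta}z$. Then $M$ is a sphere.
\end{theorem}

If $\Omega$ is convex and contains the origin, then $r$ and $R$ are the least and the greatest distance of $M$ from the origin. So cases i) and iii) of Theorem \ref{main} imply the following.

\begin{corollary}
A smooth bounded convex domain $\Omega\subset\C^{n+1}$ with constant Levi curvature $H$ is a ball if it lies between two concentric balls of radii $\varrho$ and $2\varrho$. If $n=1$, it is enough that $\Omega$ contain a ball of radius $1/(2H)$.
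\end{corollary}

\begin{remark}
Condition i) of Theorem \ref{main} holds on an explicit $C^1$ neighbourhood of any sphere centered at the origin. Circular domains satisfy $\ip z{J\nu}=0$, so case iv) extends the theorem of \cite{MT1} on starshaped circular domains to domains with no symmetry.
\end{remark}

\begin{proof}[Proof of Theorem \ref{umb}]
The converse follows from \eqref{hess}.

\step1 We prove i). By Proposition \ref{forms}, along an integral curve of a horizontal vector field $X$ we have $\frac d{dt}H=-\ip BXH$. Hence $\{H=0\}$ is a union of orbits of the family of horizontal vector fields. By Sussmann's theorem \cite{Su}, each orbit $O$ is an immersed submanifold to which these fields are tangent. If $\dim O=2n$, then $TO=\H$ and $O$ is a complex hypersurface. Otherwise $O$ is open in $M$. The Levi form vanishes on $O$, so $\H$ is integrable there, and its leaves are complex hypersurfaces.

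\step2 We prove ii). By Proposition \ref{forms}, near the given point $\alpha-\eta/H=dv$ for a real function $v$. For $X\in\H$ we have $Xv=\ip{Jz}X=-(JX)f$. Thus $f+iv$ is a CR function on $M$.

We use Lewy's extension theorem (see \cite[Chapter 14]{Bo} and \cite[Chapter VII]{BER}): near a point where the Levi form is not zero, a smooth CR function extends to a function $\varphi$ which is holomorphic on one side of $M$ and smooth up to $M$. Let $\Phi=-\re\varphi$. Then $F=0$ on $M$. By the Cauchy--Riemann equations,
\[
 \partial_\nu\re\varphi=Tv=p-1/H,
\]
and so $\partial_\nu F=1/H$.

\step3 We prove iii). Suppose that the compact set $\{H=0\}$ is not empty. By i), the maximum of $|z|^2$ on it is attained at an interior point of a complex hypersurface contained in it. This is impossible, because $|z|^2$ is strictly plurisubharmonic. Since $H>0$ at a point of $M$ farthest from the origin, $H>0$ everywhere.

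By \eqref{dxi} and Proposition \ref{forms},
\[
 \dv\frac\xi H=\frac{\dv\xi+\ip B\xi}{H}=2n\Big(\frac1H-p\Big).
\]
Hence $\D=0$, and Proposition \ref{reilly} gives $U=I$. This means that $\Phi=u-\frac12|z|^2$ is pluriharmonic in $\Omega$.
\end{proof}

In the two remaining proofs $H$ is constant. It is positive at a farthest point, so after a dilation we may assume $H=1$. We shall use the following consequence of \eqref{dB}:
\begin{equation}\label{round}
 \text{if $E=0$, $A=0$ and $b=0$, then $c=1$, and $M$ is a sphere.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
At a point farthest from the origin we have $p=|z|=R$ and $L\ge R^{-1}I$. Hence $R\ge1$. Moreover $r\le1$, because $\D\ge0$.

\step1 Condition i) implies ii). Indeed, it gives $R\le2$ and $2/r\le4/R\le3+1/R$.

\step2 Assume ii), and take $\gamma=1+1/R\in[4/3,2]$ in \eqref{fam}. The coefficient of $|b|^2$ is positive. The coefficients of $|E|^2$ and $|A|^2$ are
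\[
 1-\frac pR\ge0\qquad\text{and}\qquad\frac12\Big(3+\frac1R\Big)p-1\ge0 .
\]
The coefficient of $\D$ is at least $2n/3$. Since $\D\ge0$, we conclude that $\D=0$.

By Proposition \ref{reilly}, $|\nabla u|=1$ on $M$. Serrin's theorem \cite{Se} states that a smooth bounded domain is a ball if the solution of $\Delta u=\mathrm{const}\ne0$ with zero boundary values has constant normal derivative. Thus $M$ is a sphere.

\step3 Assume iii). Now $E=0$, and we take $\gamma=2+1/R$. The coefficients of $|b|^2$ and $|A|^2$ in \eqref{fam} are
\[
 1-\frac pR\ge0\qquad\text{and}\qquad\frac12\Big(4+\frac1R\Big)p-1\ge0,
\]
and the coefficient of $\D$ is $5\gamma-6>0$. Again $\D=0$, and $M$ is a sphere.

\step4 Assume iv). Since $S=I$, formula \eqref{std} gives $\nh\psi=-A\xi-qb$. In particular, $B\psi=-\ip B{A\xi}$. Let
\[
 V=\nh\psi-2qb=-A\xi-3qb .
\]
By \eqref{dpsi}, \eqref{db} and \eqref{dq},
\[
 \dv V=p\big(|A|^2+3|b|^2\big)+5\ip B{A\xi}.
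\]
For $k>0$ we add the term $k\ip{\nabla\psi}V=k\ip{A\xi+qb}{A\xi+3qb}$ and complete the square. Since $b\perp B$ and $|b|=|B|$, we obtain
\[
 e^{-k\psi}\dv(e^{k\psi}V)=p|A|^2+k\Big|A\xi+2qb+\frac5{2k}B\Big|^2
 +\Big(3p-kq^2-\frac{25}{4k}\Big)|b|^2 .
\]
Choose $k=25/(6r)$. Then $kq^2\le3r/2$ and $25/(4k)=3r/2$, so the three terms are non negative. After multiplication by $e^{k\psi}$ their sum has zero integral, so they all vanish. The first gives $A=0$, and then the second gives $b=0$. We conclude by \eqref{round}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
In both cases $Jz$ is tangent to $M$, so $q=0$.

\step1 We claim that $M$ is a sphere if
\begin{equation}\label{cp}
 p>0\quad\text{and}\quad cp\ge1\quad\text{on }M.
\end{equation}
This step follows the scheme of Jellett's proof, which was first applied to the Levi curvature in \cite{MT1}. By \eqref{dq}, $\ip B\xi=cp-1\ge0$. We also have $-3B\psi+k|\nh\psi|^2\ge-9|b|^2/(4k)$ for $k>0$. Hence \eqref{dpsi} gives
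\[
 e^{-k\psi}\dv(e^{k\psi}\nh\psi)\ge p\big(|E|^2+|A|^2\big)+\Big(p-\frac9{4k}\Big)|b|^2 .
\]
Take $k$ large, multiply by $e^{k\psi}$ and integrate. Then $E$, $A$ and $b$ vanish, and \eqref{round} applies.

\step2 Let $\Omega$ be convex and circular. It contains the origin, so $p>0$. Differentiating $\nu(e^{i\theta}z)=e^{i\theta}\nu(z)$ gives $L(Jz)=T$. Since $L\ge0$,
\[
 1=\ip{L(Jz)}T^2\le\ip{L(Jz)}{Jz}\ip{LT}T=pc,
\]
and \eqref{cp} holds.

\step3 From now on $\Omega$ is a Reinhardt domain. Let $Y_j=iz_je_j$ be the generator of the rotations of the $j$-th coordinate. By invariance, the components of the normal have the form $\nu_j=k_jz_j$ with $k_j$ real, and $LY_j=k_jY_j$. We let $k_j=0$ where $z_j=0$. Then $|k_j|\le\Lambda$ for some constant $\Lambda$. Since $T=\sum k_jY_j$,
\[
 p=\sum k_j|z_j|^2,\qquad 1=\sum k_j^2|z_j|^2,\qquad c=\sum k_j^3|z_j|^2 .
\]
If $k_j>0$ wherever $z_j\neq0$, for every $j$, then \eqref{cp} follows from the Cauchy--Schwarz inequality. It is enough to prove this positivity for $j=1$.

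Let $M'$ and $\Omega'$ be the intersections of $M$ and $\Omega$ with $\R\times\C^n$, and write $t=z_1\in\R$. On $M'$ the component $\nu_1$ is real. So $M'=\partial\Omega'$ is a smooth compact hypersurface of $\R\times\C^n$ with normal $\nu$, and it is symmetric in $t$. For $t\ne0$, the sum of its principal curvatures is $\kappa=\tr L-k_1=2n+c-k_1$. In other words,
\begin{equation}\label{slice}
 \kappa=G(z,\nu):=2n-\frac{\nu_1(1-\nu_1^2)}t+\sum_{j\ge2}g(z_j,\nu_j),
\end{equation}
where $g(\zeta,\omega)=\ip\zeta\omega^3|\zeta|^{-4}$ and $g(0,0)=0$.

Only the values of $g$ on the cone $|\omega|\le\Lambda|\zeta|$ are used. Multiply $g$ by a cut-off function, homogeneous of degree zero, which equals $1$ on this cone and vanishes on a conical neighbourhood of $\zeta=0$. As $g$ is homogeneous of degree two, the product is of class $C^1$ on $\C^2$. Thus we may assume that $G$ is of class $C^1$ for $t\neq0$.

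\step4 We apply Alexandrov's moving planes \cite{A,Se} to $M'$. Call $\mu\in(0,\max_{M'}t)$ \emph{good} if $\nu_1>0$ on $M'\cap\{t\ge\mu\}$ and the reflection in $\{t=\mu\}$ maps $\overline{\Omega'}\cap\{t>\mu\}$ into $\Omega'$. All $\mu$ close to $\max t$ are good. Let $(\lambda,\max t)$ be the largest interval of this form made of good values. We must show that $\lambda=0$.

Suppose that $\lambda>0$, and denote by $*$ the reflection in $\{t=\lambda\}$. Let $\Sigma=M'\cap\{t\ge\lambda\}$. Then $\Sigma^*\subset\overline{\Omega'}$, and there is a point $Q\in\Sigma$ such that either
\begin{itemize}
\item[(a)] $t(Q)>\lambda$ and $Q^*\in M'$, or
\item[(b)] $t(Q)=\lambda$ and $\nu_1(Q)=0$.
\end{itemize}
In both cases $\Sigma^*$ and $M'$ are tangent at $Q^*$, with the same outer normal.

We check that $t(Q^*)>0$. This is clear in case (b). In case (a) we have $\nu_1(Q^*)=-\nu_1(Q)<0$, so $t(Q^*)\ne0$. Suppose that $t(Q^*)<0$, that is, $t(Q)>2\lambda$. The mirror image of $Q^*$ in $\{t=0\}$ belongs to $M'$. It is also the mirror image of $Q$ in $\{t=\mu\}$, where $\mu=t(Q)-\lambda\in(\lambda,t(Q))$. This contradicts the fact that $\mu$ is good.

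Let $z^*\in\Sigma^*$ be close to $Q^*$, with first coordinate $t^*>0$ and normal $\nu^*$. Then $\nu_1^*\le0$. By \eqref{slice}, the sum of the principal curvatures of $\Sigma^*$ at $z^*$ is
\begin{equation}\label{star}
 \kappa^*=G(z^*,\nu^*)+\nu_1^*\big(1-(\nu_1^*)^2\big)\Big(\frac1{t^*}+\frac1{2\lambda-t^*}\Big)\le G(z^*,\nu^*).
\end{equation}
Write $M'$ and $\Sigma^*$ near $Q^*$ as graphs of functions $v\ge v^*$ over the common tangent plane, in the direction of the outer normal. The domain is a ball in case (a) and a half ball in case (b). By \eqref{slice} and \eqref{star}, the difference $\delta=v-v^*\ge0$ satisfies a uniformly elliptic inequality
\[
 \sum_{i,j}a^{ij}\partial_{ij}\delta\le C(\delta+|\nabla\delta|).
\]
Both $\delta$ and $\nabla\delta$ vanish at the point of contact. The strong maximum principle in case (a), and Hopf's lemma in case (b), give $\delta\equiv0$.

Hence equality holds in \eqref{star} on an open piece of $\Sigma^*\cap\{t<\lambda\}$. There $\nu_1^*<0$, so $\nu_1^*\equiv-1$. This piece is therefore flat and $\kappa^*=0$, whereas $G(z^*,\nu^*)=2n$. The contradiction shows that $\lambda=0$.

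Thus $\nu_1>0$ on $M'\cap\{t>0\}$. By invariance, $k_1>0$ wherever $z_1\ne0$, and Steps 3 and 1 complete the proof.
\end{proof}

\end{document}
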